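# Crescent states in polariton condensates with screened interactions and beyond mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that excess electrons in a two-dimensional polariton condensate break rotation and time-reversal symmetry, and that long-range Coulomb forces are not needed for this. In zero-temperature mean-field theory, at any interaction strength and screening length, every global minimum at small doping places the carriers in one off-centre pocket. We find its asymptotic shape in closed form. We then drop the mean-field approximation. For a single cavity mode and weak finite-range repulsion, we obtain the exact many-body free energy in a dilute limit. In this limit crescent order sets in at a temperature proportional to the doping.

---

*Introduction—* An electron-hole condensate can absorb excess charge by pairing at large momentum, as in the Fulde–Ferrell (FF) state, or by filling an isotropic shell, as in the breached pair state. Strashko, Marchetti, MacDonald and Keeling [1] found a third possibility in a microcavity. The pairs stay near zero momentum, and the extra carriers gather in a crescent on one side of momentum space. Their evidence was a numerical minimization of a mean-field free energy. The crescent disappeared when they screened the interaction at fixed density and temperature, and they concluded that it requires long-range forces. Electronic screening and corrections to mean-field theory were left as open questions.

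Similar states have been proposed for single bands with a ring of minima. Berg, Rudner and Kivelson [2] found variationally that short-range repulsion can polarize a dilute Rashba gas along the ring, and obtained the scaling of its energy; see also Ref. [3]. Mean-field studies predict momentum polarization in bilayer graphene [4,5] and crescents in rhombohedral graphite [6]. Spin symmetry breaking has been proved for the translation-invariant Hartree–Fock electron gas [7]. To our knowledge, none of this work establishes a crescent as a global minimum in a responding condensate, or in an exact equilibrium state.

In this Letter we do both. Theorem 1 treats the variational theory of Ref. [1] at arbitrary coupling. Theorem 2 treats the many-body Hamiltonian at weak coupling. The proofs are in the Supplementary Material.

*Model—* We take equal electron and hole masses $m$, as in the main text of Ref. [1], on a torus of area $S$, with $\hbar=k_B=1$:

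$$
\begin{aligned}
H={}&\sum_k\xi_k(e_k^\dagger e_k+h_k^\dagger h_k)+\sum_q\Big(\omega+\frac{q^2}{2m_{ph}}\Big)a_q^\dagger a_q+W\\
&+\frac1{\sqrt S}\sum_{k,q}g_k\big(a_q\,e^\dagger_{q/2+k}h^\dagger_{q/2-k}+\text{h.c.}\big)+\alpha S(\hat n_c-n)^2 .
\end{aligned}\tag{1}
$$

Here $\xi_k=k^2/2m-\xi_0$. The excitation chemical potential enters through $\xi_0=(\mu_{ex}-E_G)/2$ and $\omega=\omega_0-\mu_{ex}>0$. The operator $W$ is the normal-ordered interaction of the charge density $e^\dagger e-h^\dagger h$ through a potential $V$. The capacitive term fixes the net density $\hat n_c$ at $n$ as $\alpha\to\infty$. Our cutoff $g_k$ acts on the relative momentum of a pair, which agrees with Ref. [1] at $q=0$.

*Variational approach—* Consider translation-invariant Gaussian states with pairing momentum $Q$ and photon density $\phi^2$, where $\phi\ge0$. Let $n^e$, $n^h$ and $c$ be the occupations and coherence of the modes $e_{Q/2+k}$ and $h_{Q/2-k}$. Define

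$$\nu=n^e-n^h,\qquad s=(2\,\mathrm{Re}\,c,\;2\,\mathrm{Im}\,c,\;n^e+n^h-1).$$

The Pauli principle is $|s|\le1-|\nu|$. We write $\int=\int d^2k/(2\pi)^2$ and $V[f,f']=\iint V_{k-k'}f(k)\cdot f'(k')$. At fixed $\int\nu=n$, and up to a term depending only on $n$, the energy density is

$$
\begin{aligned}
F={}&\int\xi(1+s^z)-\tfrac14V[\nu,\nu]-\tfrac14V[s+\hat z,s+\hat z]\\
&+\omega\phi^2-\phi\int gs^x+\frac{Q\cdot P}{2m}+\tfrac12DQ^2,
\end{aligned}\tag{2}
$$

with $P=\int k\nu$ and $D=\phi^2/m_{ph}+\int(1+s^z)/4m$. The competing states include all FF and breached pair states.

Let $F_b$ be the balanced minimum, with $\nu=0$ and $Q=0$. Let $\phi_0$ be its photon amplitude and $E(k)$ its quasiparticle energy, with minimum $E_{\min}$.

*Pairing phases—* We first use the interaction and cutoff of Ref. [1],

$$V_q=\frac{2\pi e^2}{q+q_s},\qquad g_k=g_0e^{-|k|/\kappa},$$

with any $e^2>0$ and any screening momentum $q_s\ge0$.

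**Theorem 1.** *Suppose the undoped state is a polariton condensate, $\phi_0>0$. Then $E$ is radial and is not minimal at $k=0$. Let $m_{ph}$ lie below a threshold independent of $n$. For all small $n>0$, $F$ has global minimizers. In each of them $\nu\ge0$, and all but $o(n)$ of the carriers lie within $o(1)$ of a single minimum point $k_*$ of $E$. Hence $P=n(k_*+o(1))$ and $Q=-P/2mD\neq0$, so rotation and time-reversal symmetry are broken.*

*(a) If $q_s=0$, then $\nu$ differs by $o(n)$ in $L^1$ from the indicator of a disc of radius $\sqrt{4\pi n}$, and*

$$F=F_b+E_{\min}n-\frac{8e^2}{3\sqrt\pi}\,n^{3/2}+o(n^{3/2}).$$

*(b) Let $q_s>0$ and $b=2\pi e^2/q_s^2$. Suppose $E$ has a unique minimizing radius $k_0$, with $E''(k_0)=1/m_*>0$. After a rotation, $\nu$ differs by $o(n)$ in $L^1$ from the indicator of the region $\big||k|-k_0\big|<w(y)$. Here $y=k_0\theta$, and for $0<t<1$*

$$
w=\big[6\pi^2m_*b\,n^2\,t(1-t)\big]^{1/3},\qquad
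y=\Big(\frac{4\pi^4n}{3m_*b}\Big)^{1/3}\int_{1/2}^t\frac{dt'}{[t'(1-t')]^{1/3}} .\tag{3}
$$

The scales $w\sim n^{2/3}$ and $y\sim n^{1/3}$ correspond to the variational estimate of Ref. [2] for a $1/r^3$ tail. The new points are global optimality, control of the condensate's response, and the profile (3).

*Phase diagram—* We now make no ansatz for the state. We keep only the $q=0$ photon, which is the idealization $m_{ph}\to0$, and take $\xi_0>0$ and $g_k=g_0e^{-k^2/\kappa^2}$. The undoped system without $W$ has energy density

$$e_0(\phi)=\omega\phi^2-\int(E-\xi),\qquad E=\sqrt{\xi^2+g^2\phi^2}.$$

This is strictly convex in $\phi^2$, with slope $-\infty$ at zero, so it has a unique minimum $\phi_0>0$. Likewise $E^2$ is strictly convex in $k^2$ and initially decreasing. Thus $E$ has a unique nondegenerate ring of minima, $|k|=k_0$.

We replace $W$ by $\lambda W$, with $\lambda$ small. The potential $V(r)\ge0$ is radial and nonzero, has finite moments of all orders, and has $V_q$ nonincreasing in $|q|$. An example is the Coulomb interaction between two metallic mirrors, $V_q\propto\tanh(qd)/q$. The fermion fields in $W$ carry a smooth, radial, compactly supported momentum cutoff, equal to one near the ring.

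To detect order we add the field $-\lambda n\sum_kj(k)\hat\nu_k$, where $\hat\nu_k=e_k^\dagger e_k-h_{-k}^\dagger h_{-k}$ and $j$ is smooth with compact support. Let $f$ be the exact free energy density, with $S\to\infty$ and then $\alpha\to\infty$. Either upper or lower limits may be used.

Write $\langle\cdot\rangle_\theta$ for the average over the ring. Define

$$V_l=\int V(r)J_l(k_0r)^2\,d^2r,\qquad U(\theta)=V_{q=0}-V_{q=2k_0\sin(\theta/2)}=2\sum_{l\ge1}V_l(1-\cos l\theta),$$

where the last equality is the Bessel addition theorem. For densities $\rho(\theta)\ge0$ set

$$
\begin{aligned}
\mathcal F(\rho)&=\big\langle\tau\rho(\ln\rho-1)+\tfrac12\rho\,(U*\rho)-j\rho\big\rangle_\theta,\\
\Phi(\tau,j)&=\sup_\mu\inf_\rho\big[\mathcal F(\rho)-\mu(\langle\rho\rangle_\theta-1)\big].
\end{aligned}\tag{4}
$$

The functional $\mathcal F$ has the form familiar from Onsager's theory of rods [8], here with a polar kernel.

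**Theorem 2.** *Let $T=\tau\lambda n$ with $\tau>0$ fixed, and let $\lambda\to0$ with $\lambda^{3/2}\ll n\ll\lambda$. Then*

$$f=f_*+\lambda n^2\,[\Phi(\tau,j)+o(1)],\tag{5}$$

*where $f_*$, given in Eq. (S12), is independent of $j$.*

*Take $j=j_0\cos\theta$ on the ring, with $j_0>0$. Every weak limit of $\langle\hat\nu_k\rangle/n$ is a probability density $p(\theta)$ on the ring, even and nonincreasing in $|\theta|$. There is a threshold $\tau_c$, given in Eq. (S19), with*

$$\max_{l\ge1}V_l\;\le\;\tau_c\;\le\;\sum_{l\ge1}V_l .\tag{6}$$

*For $\tau>\tau_c$, $p$ becomes uniform as $j_0\downarrow0$. For $\tau<\tau_c$, $\langle p\cos\theta\rangle_\theta$ exceeds a positive constant independent of $j_0$.*

Below $T_c=\tau_c\lambda n$, the excess charge of the exact Gibbs state therefore forms a single arc on the ring. The limit $\lambda\to0$ is taken before $j_0\to0$. We do not claim long-range order at fixed $\lambda$ and $T>0$, which is not expected in two dimensions.

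*Crescent state properties—* Strong screening narrows the ordered region but does not remove it. For an interaction of range $d\ll1/k_0$ we have $\sum_{l\ge2}V_l=O(k_0^2d^2)V_1$, so the bounds (6) coincide to leading order. For $\lambda V_q=2\pi e^2\tanh(qd)/q$ they give

$$T_c=\frac{2\pi}{3}\,e^2k_0^2d^3\,n\,\big[1+O(k_0^2d^2)\big].$$

This is consistent with the loss of the crescent under screening at fixed $n$ and $T$ in Ref. [1]. It also suggests that the isotropic phase found there at the lowest doping is a thermal effect. By Theorem 1, that phase is absent at $T=0$ as $n\to0$.

Screening also controls the shape. The width in Eq. (3) scales like the sag $y^2/2k_0$ of the ring, so the pocket stays curved as $n\to0$. Since $w''(0)=-m_*b/\pi^2$, the inner edge of the limiting profile is indented at its centre exactly when $q_s^2>2e^2m_*k_0/\pi$. Without screening the pocket shrinks to an off-centre disc.

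*Conclusions—* The crescent state is a global mean-field ground state at any coupling and screening, and its order survives all many-body corrections in a controlled limit. Our results are asymptotic in the doping, and we have not evaluated how small $n$ must be. Theorem 1 does not compare with states that break translation symmetry, such as Wigner crystals. Theorem 2 allows all states, but concerns a nondegenerate gas. Unequal masses and the exact degenerate regime are not treated.

---

# Supplementary Material

Sections I–III prove Theorem 1, and Sections IV–V prove Theorem 2. Positive constants $C$ and $c_0$ may change from line to line.

## I. Variational energy of the undoped condensate

The kinetic energy controls $\nu$ and $s+\hat z$ in $L^2$ with weight $1+k^2$, because $|\nu|\le1+s^z$ and $|s+\hat z|^2\le2(1+s^z)$. Convolution with $V$, written $Vf$, is form-compact relative to $1+k^2$, since $0\le V(r)\le e^2/r$. A balanced minimizer $(s_0,\phi_0)$ therefore exists by weak compactness.

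Replacing $(s^x,s^y)$ by $(\sqrt{(s^x)^2+(s^y)^2},0)$ does not raise $F$. We may thus take $s_0^y=0$ and $s_0^x\ge0$. Stationarity gives

$$Es_0=-\xi\hat z+\tfrac12V(s_0+\hat z)+\phi_0g\,\hat x,\qquad |s_0|=1,\qquad 2\omega\phi_0=\int gs_0^x,\tag{S1}$$

which defines $E>0$ and shows $s_0^x>0$.

Since $s_0+\hat z\in L^\infty\cap L^{3/2}$, its convolution with $V$ is bounded and Hölder continuous. Then $s_0$ is Hölder continuous, $E\asymp1+k^2$, and the convolution is $C^1$. For $q_s>0$ it is $C^2$, because $\nabla^2V\in L^1$.

Let $L=E-\tfrac12V$ act on each component, and let $\|f\|_E^2=\int E|f|^2$. Equation (S1) gives $Ls_0^x=\phi_0g$. Apply the standard ground-state inequality

$$2|f(k)||f(k')|\le|f(k)|^2\frac{s_0^x(k')}{s_0^x(k)}+|f(k')|^2\frac{s_0^x(k)}{s_0^x(k')}.$$

It yields $\langle f,Lf\rangle\ge\int(\phi_0g/s_0^x)|f|^2>0$ for $f\ne0$. The compact operator $\frac12E^{-1/2}VE^{-1/2}$ therefore has largest eigenvalue below one, so

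$$\langle f,Lf\rangle\ge c_0\|f\|_E^2 .\tag{S2}$$

Let $F^\circ$ be $F$ without its last two terms. Put $\eta=\phi/\phi_0-1$ and $u=s-s_0-\eta s_0^x\hat x$. Expand the quadratic functional $F^\circ$ about $(s_0,\phi_0)$, using (S1) and

$$-2s_0\cdot(s-s_0)=1-|s|^2+|s-s_0|^2.$$

The result is the exact identity

$$F^\circ-F_b=\tfrac12\int E(1-|s|^2)-\tfrac14V[\nu,\nu]+\tfrac12\langle u,Lu\rangle .\tag{S3}$$

We have $1-|s|^2\ge|\nu|\ge\nu^2$. Applying (S2) to $\nu$ and $u$ gives

$$F^\circ-F_b\ge c_0X,\qquad X=\int E(1-|s|^2)+\|u\|_E^2,\qquad|\eta|\le C(X+\sqrt X).\tag{S4}$$

The last bound follows by integrating

$$|s|^2-1=\eta(2+\eta)(s_0^x)^2+2(s_0+\eta s_0^x\hat x)\cdot u+|u|^2$$

against $g$ and using $\eta\ge-1$.

The balanced minimizer with $\phi\ge0$ is thus unique, and hence radial. The $C^1$ convolution in (S1) has zero gradient at the origin, while $g$ has a cusp there. Therefore

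$$E(k)=E(0)-s_0^x(0)\,\phi_0g_0|k|/\kappa+o(|k|),$$

and the origin is not a minimum.

## II. Global minimum at small doping

Trial states with $0\le\nu\le1$, $s=(1-\nu)s_0$, $\phi=\phi_0$ and $Q=0$ have

$$F-F_b=\int E\nu-\tfrac14\iint V_{k-k'}(1+s_0\cdot s_0')\nu\nu' .\tag{S5}$$

Primes denote evaluation at $k'$. It follows that we need only consider states with $F\le F_b+Cn$.

### Pairing momentum

Let $F_d$ be the balanced minimum at $\phi=0$. Setting $\eta=-1$ in (S4) shows that $F_d=F_b+2\Gamma$ with $\Gamma>0$.

For any $Q$ and $\nu$, the terms of $F$ that do not contain $\phi$ sum to at least $F_d$. Indeed, $|c|^2\le n^e(1-n^e)$ and $|c|^2\le n^h(1-n^h)$. Those terms are therefore the average of two admissible balanced energies, built from $(n^e,c)$ and $(n^h,c)$ and translated by $\pm Q/2$. This is a mean-field version of Lieb's reflection argument [9].

For small $n$ the photon terms must then sum to less than $-\Gamma$. Since $s^x\le1$, this forces

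$$\phi\ge\Gamma\Big/\!\int g,\qquad Q^2\le2m_{ph}\Big(\int g\Big)^2\Big/\,\Gamma .$$

Hence $|Q\cdot P|\le C\sqrt{m_{ph}}\int E|\nu|$, which (S4) absorbs when $m_{ph}$ is small. We obtain

$$\int E|\nu|+\|s-s_0\|_E^2+\eta^2\le Cn .\tag{S6}$$

These bounds give a minimizer by weak compactness, and the weight $E$ prevents loss of charge at large $k$. At a minimizer $Q=-P/2mD=O(n)$, so the $Q$ terms contribute $O(n^2)$.

### Sign and support of the excess charge

Stationarity in $s$ gives $s=(1-|\nu|)\sigma$, with $\sigma=B/|B|$ and

$$B=-(\xi+Q^2/8m)\hat z+\tfrac12V(s+\hat z)+\phi g\hat x .$$

By (S6) and $|s-s_0|\le2$, both $B-Es_0$ and $\sigma-s_0$ tend to zero uniformly.

At fixed $\sigma$, the derivatives of $F$ with respect to the positive and negative parts of $\nu$ are

$$|B|\pm(Q\cdot k/2m-\tfrac12V\nu)=E(k)(1+o(1)),$$

uniformly in $k$. Removing equal amounts of both parts would lower $F$, so $\nu\ge0$. Moving charge to unfilled states near a minimum of $E$ shows that $\nu$ is supported where $E\le E_{\min}+o(1)$.

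### Response of the condensate

Set $\zeta=(1-\nu)(\sigma-s_0)$ and $v=\zeta-\eta s_0^x\hat x$, so that $u=v-\nu s_0$. Equation (S3) becomes

$$
\begin{aligned}
F^\circ-F_b={}&\int E\nu-\tfrac14V[\nu,\nu]-\tfrac14V[\nu s_0,\nu s_0]+\tfrac12\langle v,Lv\rangle\\
&-\int E\nu\,s_0\cdot\zeta+\tfrac12V[\nu s_0,\zeta]+\eta\phi_0\int g\nu s_0^x .
\end{aligned}
$$

Here $s_0\cdot\zeta=-\frac12|\sigma-s_0||\zeta|$, which is nonpositive and is $o(1)|\zeta|$. Integrating $s_0\cdot v$ against $g$ therefore gives $|\eta|+\|\zeta\|_E\le C\|v\|_E$. Thus

$$F-F_b\ge E_{\min}n-\tfrac12V[\nu,\nu]+c_0(\|\zeta\|_E^2+\eta^2)-\tfrac12|V[\nu s_0,\zeta]|-Cn^2 .\tag{S7}$$

We will also use Hölder's inequality in the form $\|\zeta\|_{L^r}\le C\|\zeta\|_E$ for $1<r\le2$.

## III. Shape of the Fermi pocket

### Unscreened interaction

The Hardy–Littlewood–Sobolev inequality gives

$$|V[\nu s_0,\zeta]|\le C\|\nu\|_{8/7}\|\zeta\|_{8/5}\le Cn^{7/8}\|\zeta\|_E.$$

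Hence (S7) implies $F-F_b\ge E_{\min}n-\frac12V[\nu,\nu]-Cn^{7/4}$.

For the upper bound, insert in (S5) a disc $\mathcal D$ of mass $n$ centred at a minimum of $E$. Since $E$ is $C^1$ there and $s_0$ is Lipschitz, its energy is $E_{\min}n-\frac12V[1_{\mathcal D},1_{\mathcal D}]+o(n^{3/2})$. The exchange energy of a disc is $\frac12V[1_{\mathcal D},1_{\mathcal D}]=8e^2n^{3/2}/3\sqrt\pi$.

Frank and Lieb [10] proved that, for $0\le\nu\le1$ of mass $n$,

$$V[\nu,\nu]\le V[1_{\mathcal D},1_{\mathcal D}]-c_0n^{-1/2}\inf_a\|\nu-1_{\mathcal D+a}\|_1^2 .$$

Comparing the two energy bounds proves (a). Together with the support property of Section II, it also proves concentration at one point for $q_s=0$.

### Screened interaction

Now $V$ is bounded and lies in $L^3$, so $|V[\nu s_0,\zeta]|\le Cn\|\zeta\|_E$. A thin annulus in (S5) gives $F-F_b\le E_{\min}n+Cn^2$. Then (S7) yields $\|\zeta\|_E+|\eta|\le Cn$, and the formula for $B$ gives $|\sigma-s_0|\le Cn/E$.

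Freeze the minimizer's $\sigma$, $\phi$ and $Q$, and vary only $\nu$, with $s=(1-\nu)\sigma$. The coefficient of the term linear in $\nu$ is $\sigma\cdot(Es_0+\beta)+Q\cdot k/2m$, where

$$\beta=\tfrac12V(\sigma-s_0)+(\phi-\phi_0)g\hat x-(Q^2/8m)\hat z .$$

On a fixed neighbourhood of the minima of $E$, this coefficient equals $E+\psi+O(n^2)$, with $\psi=s_0\cdot\beta+Q\cdot k/2m$. Because $\nabla^2V\in L^1$, we have $\|\psi\|_{C^2}\le Cn$ there.

Let $k_1$ minimize $E+\psi$ in this neighbourhood. Up to a constant and an error $O(n^3)$, the minimizer $\nu$ minimizes

$$\int\big[(E+\psi)(k)-(E+\psi)(k_1)\big]\nu+\tfrac12\iint\Lambda\,\nu\nu',\qquad\Lambda=V_{q=0}-\tfrac12V_q(1+\sigma\cdot\sigma'),\tag{S8}$$

where $q=|k-k'|$. Since $\sigma$ is uniformly Lipschitz there,

$$\frac{bq}{1+q/q_s}\le\Lambda\le bq+Cq^2 .\tag{S9}$$

Use radial and arc-length coordinates $(x,y)$ centred at $k_1$. The bracket in (S8) has zero gradient at $k_1$, and its Hessian is $\mathrm{diag}(E'',0)+O(n)$. An arc of width $n^{2/3}$ and length $n^{1/3}$ thus bounds (S8) by $Cn^{7/3}$. Both terms of (S8) are nonnegative, so (S9) gives a point $k_2$ with

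$$\int|k-k_2|\,\nu\le Cn^{4/3}.\tag{S10}$$

This proves concentration for every $q_s>0$.

Now assume the hypothesis of (b), and put $x=|k|-k_0$. On the support of $\nu$, the bracket in (S8) is at least $(1-o(1))x^2/2m_*-Cn|x|$. The leading part of (S8) is therefore

$$\mathcal I(\nu)=\int\frac{x^2}{2m_*}\nu+\frac b2\iint|y-y'|\,\nu\nu'.$$

Let $\varrho(y)=\int\nu\,dx/(2\pi)^2$ and $n\,t(y)=\int_{-\infty}^y\varrho\,dy'$. At fixed $\varrho$, the first term is uniquely minimized by filling $|x|<w=2\pi^2\varrho$. With $A=2\pi^4/3m_*$, the arithmetic–geometric mean inequality gives

$$\mathcal I\ge\int\big[A\varrho^3+bn^2t(1-t)\big]dy\ge3\Big(\frac{Ab^2}4\Big)^{1/3}n^{7/3}\int_0^1[t(1-t)]^{2/3}dt .$$

Equality holds exactly when $2A\varrho^3=bn^2t(1-t)$. With $n\,dt=\varrho\,dy$, this is Eq. (3), uniquely up to a shift of $y$.

Placing this profile at $k_1$ bounds (S8) by $\min\mathcal I+o(n^{7/3})$. Rescale $x$ by $n^{2/3}$, and $y$, measured from $k_2$, by $n^{1/3}$. The rescaled minimizers are tight, by (S10) and the bound on $\int x^2\nu$. By (S9) and lower semicontinuity, every weak limit minimizes $\mathcal I$. Weak convergence of functions $0\le\nu\le1$ to an indicator, with convergence of the mass, implies $L^1$ convergence. This completes the proof of Theorem 1. ∎

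## IV. Exact free energy

Errors that vanish as $S\to\infty$ or $\alpha\to\infty$ are suppressed. In inequalities, operators stand for their expectations in an arbitrary state $\Psi$, purified if necessary. Set $\delta=\lambda^{3/4}$. The assumptions of Theorem 2 give

$$\lambda\ll\delta,\qquad T\ll\delta^2\ll n,\qquad\lambda^2\delta\ll T,\qquad\lambda^4+\lambda^3n\ll\lambda n^2,\qquad n\ll\sqrt T .\tag{S11}$$

### Photon mode

Let $H(z)$ be the Hamiltonian with $a_0$ replaced by $z\in\mathbb C$. The coherent-state bounds [11] place the partition function between

$$\max_z\mathrm{Tr}\,e^{-H(z)/T}\qquad\text{and}\qquad e^{\omega/T}\int\frac{d^2z}{\pi}\,\mathrm{Tr}\,e^{-H(z)/T}.$$

The phase of $z$ can be rotated away. With $\phi=|z|/\sqrt S$, the fermionic free energy density $f(\phi)$ grows like $\omega\phi^2$. Hence $f=\min_\phi f(\phi)$.

Since $\|W\|\le CS$, we have $f(\phi)\ge e_0(\phi)-o(1)$ uniformly. The trial state below gives $f(\phi_0)\le e_0(\phi_0)+o(1)$. Only $\phi=\phi_0+o(1)$ therefore matters, and all following estimates are uniform in that range.

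### Dressed quasiparticles

Diagonalize the quadratic Hamiltonian as $H_0=Se_0+\sum_kE(c_k^\dagger c_k+d_k^\dagger d_k)$. Then $\hat\nu_k=c_k^\dagger c_k-d_{-k}^\dagger d_{-k}$, and the charge is $N_c-N_d$.

Call an operator *local* if it is a finite sum of even, normal-ordered, translation-invariant monomials with smooth, compactly supported momentum kernels. Constants proportional to $S$ are allowed. In real space, such a monomial is a product of bounded cutoff fields integrated against a kernel that is $L^1$ in the relative coordinates. Its norm is therefore $O(S)$. By Wick's theorem, commutators of local operators are local, because the uncontracted terms cancel.

The operator $W$ is local. Its monomials containing $d^\dagger$ but no $d$ are

$$c^\dagger d^\dagger,\qquad c^\dagger c^\dagger d^\dagger d^\dagger,\qquad c^\dagger c^\dagger d^\dagger c .$$

Split the last one smoothly according to the annihilated momentum, into a low part with $E\le2E_{\min}$ and a high part with $E\ge\frac32E_{\min}$. The first two monomials and the low part raise $H_0$ by at least $E_{\min}$. Divide their kernels by this energy difference and subtract the adjoint. This defines a local, charge-conserving Schrieffer–Wolff generator $G$ [12], such that $[G,H_0]$ cancels these terms and their adjoints.

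With $\hat J=\sum_kj\hat\nu_k$, Taylor's formula gives

$$e^{\lambda G}(H_0+\lambda W-\lambda n\hat J)e^{-\lambda G}=H_0-\lambda n\hat J+\sum_{i=1}^3\lambda^iD_i-\lambda^2n[G,\hat J]+R.$$

Here $\|R\|\le C(\lambda^4+\lambda^3n)S$, and the $D_i$ are local, rotation invariant and charge conserving.

Absorb the constants of the $D_i$ into an energy density $e_\lambda(\phi)$, and their $c^\dagger c$ terms into a radial dispersion $E_\lambda$. This dispersion has a nondegenerate minimum at a radius $k_\lambda\to k_0$. Define

$$\varepsilon=E_\lambda-\min E_\lambda,\qquad K=\sum_k\varepsilon\,c_k^\dagger c_k,\qquad Z=\int e^{-\varepsilon/T}\asymp\sqrt T,$$

$$f_*(\phi)=e_\lambda+n\min E_\lambda+Tn\ln(n/Z),\qquad f_*=\min_{\phi\text{ near }\phi_0}f_*(\phi).\tag{S12}$$

Note that $\varepsilon\ge c_0(|k|-k_\lambda)^2$.

The remaining terms fall into four groups. We bound the first three by applying Cauchy–Schwarz to the outermost fields.

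1. Terms of $\lambda D_1$ containing $d$ or $d^\dagger$ contain either both, or one of them and a high-energy $c$ mode. They are bounded by $C\lambda(N_d+K)$.
2. Higher-order terms containing $d$ or $d^\dagger$, which include all of $[G,\hat J]$, are bounded by $C\lambda^2\sqrt{SN_d}\le\frac14E_{\min}N_d+C\lambda^4S$.
3. Terms of $\lambda^2D_2+\lambda^3D_3$ built only from $c$ modes have at least two annihilators. They are bounded by $C\lambda^2\sup_r\int d^2x\,\|c(x+r)c(x)\Psi\|^2$, where $c(x)$ is a smoothly cut-off field.
4. The last term is $\lambda W_c$, the $c^\dagger c^\dagger cc$ part of $\lambda W$.

### Pair estimates

For a function $\varphi(k,k')$ define the seminorm

$$\|\varphi\|_\Psi^2=\frac1S\sum_p\Big\|\sum_{k+k'=p}\varphi(k,k')\,c_kc_{k'}\Psi\Big\|^2 .$$

Let $u_1,u_2$ be the two Bogoliubov coefficients multiplied by the cutoff in $W$. They are radial, and $u_1^2+u_2^2=1$ near the ring. Then

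$$W_c=\tfrac12\sum_{a,a'}\int d^2r\,V(r)\,\|e^{ik\cdot r}u_a\otimes u_{a'}\|_\Psi^2 .\tag{S13}$$

Let $1_\delta$ be the indicator of $||k|-k_\lambda|\le\delta$, and put $\Pi=1_\delta\otimes1_\delta$.

**Lemma.** *For smooth, compactly supported $\varphi$, uniformly in $r$,*

$$\|e^{ik\cdot r}\varphi(1-\Pi)\|_\Psi^2\le CK/\delta,\qquad\|e^{ik\cdot r}\varphi\Pi\|_\Psi^2\le C\delta N_c .$$

*If $\varphi$ vanishes whenever $|k|=|k'|=k_\lambda$, then also $\|e^{ik\cdot r}\varphi\Pi\|_\Psi^2\le C\delta K$.*

*Proof.* For a product, pass to real space and bound one fermion field by its operator norm:

$$\|\varphi_1\otimes\varphi_2\|_\Psi^2\le\Big(\int|\varphi_1|^2\Big)\sum_k|\varphi_2|^2\,c_k^\dagger c_k .$$

The two factors can be interchanged. Plane waves do not change this bound. By Fourier expansion, multiplication by a smooth $\varphi$ costs only a constant, and both factors may be restricted to a fixed compact set. This proves the second claim.

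For the first claim, write $1-\Pi$ as a telescoping sum over shells of width $2^i\delta$. Each term consists of two products. In each, one factor has area $O(2^i\delta)$, and the other is supported where $\varepsilon\ge c_0(2^i\delta)^2$. Its seminorm is thus at most $C\sqrt{K/2^i\delta}$, which is summable.

For the third claim, write $\varphi=(|k|-k_\lambda)\varphi'+(|k'|-k_\lambda)\varphi''$ near the ring, with $\varphi',\varphi''$ smooth. Assign the vanishing factor to $\varphi_2$. ∎

The lemma bounds group 3 by $C\lambda^2(\delta N_c+K/\delta)$.

Next, let $0\le\gamma(p)\le1$ be smooth and compactly supported in $0<|p|<2k_0$. Each $p$ in its support is uniquely $k_1+k_2$, with $k_1,k_2$ on the ring and $k_1\times k_2>0$. These points depend smoothly on $p$. Define the positive measure

$$\mathsf m(p)=\frac1S\Big\|\sum_{k+k'=p,\;k\times k'>0}\Pi\,c_kc_{k'}\Psi\Big\|^2 .$$

We claim that, for smooth $\varphi$,

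$$\|\gamma e^{ik\cdot r}\varphi\Pi\|_\Psi=\Big\|\gamma\big[e^{ik_1\cdot r}\varphi(k_1,k_2)-e^{ik_2\cdot r}\varphi(k_2,k_1)\big]\Big\|_{L^2(\mathsf m)}+O\big((1+|r|)\sqrt{\delta K}\big).\tag{S14}$$

To see this, use anticommutation to restrict the sum to $k\times k'>0$. This region is separated from its mirror image on the support of $\gamma\Pi$. In it,

$$
\begin{aligned}
e^{ik\cdot r}\varphi-e^{ik_1\cdot r}\varphi(k_1,k_2)={}&e^{ik\cdot r}[\varphi-\varphi(k_1,k_2)]\\
&+\varphi(k_1,k_2)\int_0^1dt\;ir\cdot(k-k_1)\,e^{itk\cdot r}e^{i(1-t)k_1\cdot r}.
\end{aligned}
$$

Both $\varphi-\varphi(k_1,k_2)$ and $k-k_1$ vanish when $k$ and $k'$ lie on the ring. The last exponential depends only on $p$, so it does not affect the seminorm. The third estimate of the lemma applies. The exchanged term is treated identically, which proves (S14).

Insert $\gamma$ in (S13), which can only decrease it. The lemma, (S14) and the triangle inequality give

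$$W_c^{1/2}\ge\Big(\int\gamma^2U_\lambda\,d\mathsf m\Big)^{1/2}-C\sqrt{K/\delta},\tag{S15}$$

where $U_\lambda=\frac12\int V(r)|e^{ik_1\cdot r}-e^{ik_2\cdot r}|^2d^2r=V_{q=0}-V_{k_1-k_2}$. As $\lambda\to0$ this converges uniformly to $U$.

### Reduction to a classical gas

Choose $M$ smooth angular functions $\chi_i$, supported on arcs of length at most $4\pi/M$, with $\sum_i\chi_i^2=1$. Set $U_{ii'}=0$ if arcs $i$ and $i'$ contain parallel or antiparallel directions. Otherwise let $U_{ii'}$ be $1-2/M$ times the minimum of $U$ between the two arcs. Choose $\gamma=1$ on the total momenta of all pairs with $U_{ii'}\ne0$. Constants may now depend on $M$.

Tile the torus with squares $\square$ of side $\ell\simeq1/\delta$, and put $\Delta(r)=\ell^{-4}|\square\cap(\square+r)|$, so that $\int\Delta\,d^2r=1$. Define

$$Y=\tfrac12\sum_{i,i'}U_{ii'}\int d^2r\,\Delta(r)\,\|e^{ik\cdot r}(\chi_i\otimes\chi_{i'})\Pi\|_\Psi^2 .$$

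For each retained pair of arcs, one of the two terms in the bracket of (S14) vanishes identically. The modulus of the bracket is then independent of $r$. Since $|r|\le2\ell$ on the support of $\Delta$,

$$Y^{1/2}\le\Big[(1-1/M)\int\gamma^2U_\lambda\,d\mathsf m\Big]^{1/2}+C\sqrt{K/\delta}.$$

Combining this with (S15) gives

$$W_c\ge Y-CK/\delta .\tag{S16}$$

Fix $\mu\in\mathbb R$, and put $\mu'=T\ln(n/Z)+\lambda n\mu$ and $\tilde\mu=\min E_\lambda+\mu'$. Bound the capacitive term using $\alpha x^2\ge-\tilde\mu x-\tilde\mu^2/4\alpha$. By groups 1–4, (S11) and (S16), the transformed Hamiltonian is at least

$$S(e_\lambda+\tilde\mu n)+K_1+\lambda Y+\sum_kE\,d_k^\dagger d_k-o(\lambda n^2)S,$$

where

$$K_1=(1-o(1))K-(\mu'+o(T))N_c-\lambda n\sum_kj\,c_k^\dagger c_k .$$

The gapped $d$ modes contribute only $O(e^{-c_0/T})$ to the free energy density.

The one-particle map

$$\psi\mapsto(\chi_11_\delta\psi,\dots,\chi_M1_\delta\psi,(1-1_\delta)\psi)$$

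is an isometry into a space with $M+1$ species. There the numbers $N_{\square i}$ of species $i$ in square $\square$ commute, and can be measured jointly. The expectation $Y$ is the average, over translations of the tiling, of the expectation of

$$Y_{cl}=\frac1{2\ell^2}\sum_\square\sum_{i,i'}U_{ii'}N_{\square i}N_{\square i'} .$$

Let $\mathbb E_0$ denote expectation in the Gibbs state of $K_1$. Relative entropy decreases under measurement. Together with the classical Gibbs principle, this shows that the free energy of $K_1+\lambda Y$ is at least

$$-T\ln\mathrm{Tr}\,e^{-K_1/T}-T\ln\mathbb E_0\,e^{-\lambda Y_{cl}/T}.\tag{S17}$$

We estimate this by coarse graining, in the spirit of Ref. [13].

By (S11), the reference gas is nondegenerate and concentrated inside the shell. Put $a_i=\langle\chi_i^2e^{j/\tau}\rangle_\theta$. Its mean occupations are $\bar N_i=n\ell^2(e^{\mu/\tau}a_i+o(1))$. The first term of (S17) is at least $-TnS(e^{\mu/\tau}\sum_ia_i+o(1))$.

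For a Gaussian fermion state with one-body density matrix $\mathsf g$, and any real $t_{\square i}$,

$$\mathbb E_0\,e^{\sum t_{\square i}N_{\square i}}=\det[1+(e^t-1)\mathsf g]\le\exp\sum_{\square,i}(e^{t_{\square i}}-1)\bar N_i .$$

Optimizing over $t$, the probability of any prescribed set of occupations is at most

$$\prod_{\square,i}\exp\big[-N_{\square i}\ln(N_{\square i}/\bar N_i)+N_{\square i}-\bar N_i\big].$$

The resulting bound on $\mathbb E_0e^{-\lambda Y_{cl}/T}$ factorizes over squares. Since $U_{ii'}\ge0$, occupations above a large multiple of $n\ell^2$ are negligible. Each factor is thus at most $(Cn\ell^2)^M$ times its largest term. This prefactor costs $o(Tn)$ per unit area, because $n\ell^2\to\infty$. Writing $N_{\square i}=n\ell^2r_i$, we obtain

$$\frac{f(\phi)-f_*(\phi)}{\lambda n^2}\ge\min_{r\ge0}\Big[\tau\sum_ir_i\Big(\ln\frac{r_i}{a_i}-1\Big)+\tfrac12\sum_{i,i'}U_{ii'}r_ir_{i'}-\mu\Big(\sum_ir_i-1\Big)\Big]-o(1).\tag{S18}$$

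Stationarity and $U_{ii'}\ge0$ imply $r_i\le e^{\mu/\tau}a_i$ at the minimum. Hence $\rho=e^{j/\tau}\sum_i\chi_i^2r_i/a_i$ is bounded uniformly in $M$, and it has mass $\sum_ir_i$. By convexity, the entropy and field terms of $\mathcal F(\rho)$ sum to at most the first sum in (S18). The interaction terms differ by $O(1/M)$. Letting $M\to\infty$ and maximizing over $\mu$ proves the lower bound in Eq. (5).

### Upper bound

Take $\phi$ minimizing $f_*(\phi)$. In the transformed frame, use the $d$ vacuum and a Gaussian state of $c$ modes with occupations

$$(n/Z)\,\rho(\theta)\,e^{-\varepsilon/T},$$

where $\rho$ is continuous and positive. These occupations are $o(1)$, by (S11).

Groups 1 and 2 have zero expectation. By Wick's theorem, group 3 contributes $O(\lambda^2n^2)$ per unit area, and $W_c/S=\frac12n^2\langle\rho\,U*\rho\rangle_\theta+o(n^2)$. The kinetic energy and entropy contribute

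$$Tn\big\langle\rho\ln(n\rho/Z)-\rho\big\rangle_\theta+o(Tn).$$

For $\langle\rho\rangle_\theta=1$, the total is $f_*+\lambda n^2(\mathcal F(\rho)+o(1))$.

By definition, $\Phi$ is the convex envelope in the mass of $\inf\mathcal F$, evaluated at mass one. It is therefore approached by mixtures of two densities with mean mass one. To realize such a mixture, use the one-body density matrix $\vartheta_1\mathsf g_1\vartheta_1+\vartheta_2\mathsf g_2\vartheta_2$. Here $\mathsf g_1,\mathsf g_2$ are the two homogeneous states, and $\vartheta_1^2+\vartheta_2^2=1$ is a smooth partition of the torus on the macroscopic scale.

As $S\to\infty$, the energy is the area-weighted average, up to the arbitrarily small fraction occupied by the interface. By concavity, the entropy is at least the corresponding average. The charge variance is $O(S)$, so the capacitive energy is $O(\alpha)=o(S)$. This proves Eq. (5).

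## V. Ordering temperature

### Angular distribution

The Peierls–Bogoliubov inequality and Eq. (5) show that any weak limit $p$ of $\langle\hat\nu_k\rangle/n$ obeys

$$\Phi(\tau,j+j')\le\Phi(\tau,j)-\int j'p$$

for every test function $j'$. Since $\Phi$ depends only on the field on the ring, $p$ is supported there.

Minimizers of $\mathcal F-\mu\langle\rho\rangle_\theta$ exist, because the entropy gives weak compactness and $U$ is continuous. They solve $\rho=\exp[(\mu+j-U*\rho)/\tau]$. For bounded $\mu$ and $C^1$-bounded $j$, they thus form a compact family of continuous functions. So $\Phi$ is a minimum, over a compact set of mixtures, of functions affine in $j$. Its supergradients are the averages of optimal mixtures, and $p$ is such an average.

Symmetric decreasing rearrangement on the circle preserves mass and entropy. It does not increase $\langle\rho\,U*\rho\rangle_\theta$, because $U$ is nondecreasing in $|\theta|$ [14]. It strictly increases $\langle\rho\cos\theta\rangle_\theta$ unless $\rho$ is already symmetric decreasing. For $j=j_0\cos\theta$ with $j_0>0$, every optimal $\rho$ is therefore even and nonincreasing in $|\theta|$, and so is $p$.

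### Threshold

Let $\rho_l$ be the Fourier coefficients of $\rho$, and put $I(\rho)=\langle\rho\ln\rho-\rho+1\rangle_\theta$. At $j=0$,

$$\mathcal F(\rho)-\mathcal F(1)-\langle U\rangle_\theta(\rho_0-1)=\tau I(\rho)-\sum_{l\ge1}V_l\big[|\rho_l|^2-(\rho_0-1)^2\big].$$

Define

$$\tau_c=\sup_{\rho\not\equiv1}\frac{\sum_{l\ge1}V_l\big[|\rho_l|^2-(\rho_0-1)^2\big]}{I(\rho)} .\tag{S19}$$

For $\tau>\tau_c$, the right side of the preceding identity is at least $(\tau-\tau_c)I(\rho)$. Minimizing with the field gives $\Phi(\tau,j)=\Phi(\tau,0)-\langle j\rangle_\theta+O(\|j\|_\infty^2)$. Hence $p\to1$ weakly as $j_0\downarrow0$.

For $\tau<\tau_c$, the density $\rho=1$ does not minimize $\mathcal F-\mu\rho_0$ at $\mu=\langle U\rangle_\theta$, the only value at which it is stationary. Hence $\Phi(\tau,0)<\mathcal F(1)$. Since $\mathcal F$ is convex on constants, an optimal mixture must contain a nonconstant density. Rearrange all its members about $\theta=0$. The mixture remains optimal and has first moment $m_0>0$, so

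$$\Phi(\tau,j_0\cos\theta)\le\Phi(\tau,0)-j_0m_0 .$$

The supergradient inequality with $j'=-j$ then gives $\langle p\cos\theta\rangle_\theta\ge m_0$ for every $j_0>0$.

### Bounds on the threshold

Taking $\rho=1+\epsilon\cos l\theta$ with $\epsilon\to0$ in (S19) gives $\tau_c\ge V_l$. For the upper bound it suffices to prove, for each $l\ge1$,

$$|\rho_l|^2-(\rho_0-1)^2\le I(\rho).\tag{S20}$$

We use Amos's bound [15] on modified Bessel functions, $I_1(t)/I_0(t)\le t/\sqrt{t^2+4}$. It can be checked directly. The left side solves $R'=1-R/t-R^2$. The right side also vanishes at $t=0$, and is a supersolution with defect $(\sqrt{t^2+4}-2)^2/(t^2+4)^{3/2}$. Integrating gives $I_0(2y)\le e^{2z}$, where $z=\sqrt{1+y^2}-1$.

Take $y=|\rho_l|$ and $\varphi=2y\cos(l\theta-\theta_0)-2z$, with $\theta_0$ aligned to the phase of $\rho_l$. Then $\langle e^\varphi\rangle_\theta\le1$, so Young's inequality gives

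$$I(\rho)\ge\langle\rho\varphi-e^\varphi+1\rangle_\theta\ge2y^2-2z\rho_0 .$$

Since $y^2=z^2+2z$,

$$I(\rho)-y^2+(\rho_0-1)^2\ge(\rho_0-1-z)^2\ge0 .$$

This proves (S20) and Eq. (6), and completes the proof of Theorem 2. ∎
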